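\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title[Self-similar solutions to C-F equations via the maximum principle]{Mass-conserving self-similar solutions to coagulation-fragmentation equations via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Lauren\c{c}ot's theorem on the existence of mass-conserving self-similar solutions with small total mass to coagulation-fragmentation equations with balanced homogeneous coefficients. A measure-valued profile is obtained from Brouwer's fixed point theorem and a maximum principle, without regularising the coefficients or solving an evolution problem. Its integrability properties are then read off from the balance of mass fluxes.
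\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec1}
%%%%%%%%%%%%%%%%

When particles merge in pairs and break up spontaneously, the density $f(t,x)$ of particles of size $x>0$ at time $t>0$ is modelled by the coagulation-fragmentation equation
\begin{subequations}\label{CF}
\begin{equation}
\partial_t f = \mathcal{C}f + \mathcal{F}f\ , \qquad (t,x)\in (0,\infty)^2\ ,
\end{equation}
where
\begin{align}
\mathcal{C}f(x) & := \frac12 \int_0^x K(y,x-y) f(x-y) f(y)\ \dd y - \int_0^\infty K(x,y) f(x) f(y)\ \dd y\ , \\
\mathcal{F}f(x) & := -a(x) f(x) + \int_x^\infty a(y) b(x,y) f(y)\ \dd y\ .
\end{align}
\end{subequations}
Here $K$ is the coagulation kernel, $a$ the overall fragmentation rate, and $b$ the daughter distribution function. We are concerned with the balanced case, in which $K$ is homogeneous of degree $\lambda\in(1,2]$ and $a$ of degree $\lambda-1$. The equation is then invariant under a scaling which preserves the total mass $\int_0^\infty xf\,\dd x$, and whether mass is conserved in time may depend on how large it is \cite{ViZi89}. Mass-conserving solutions to the initial value problem are constructed for small mass in \cite{LaurB}. For the multiplicative kernel and uniform binary breakup, the exact threshold is identified in \cite{TrVa22, Van26} by means of the Bernstein transform.

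Mass-conserving self-similar solutions were observed numerically in \cite{Pisk12} and obtained in \cite{LavR15} for one choice of coefficients, to which the Laplace transform applies. The general existence theorem is due to Lauren\c{c}ot \cite{LaurA}. His proof, the only one we know of, follows the dynamical approach of \cite{EMRR05, FoLa05}. The function $b$ is regularised, and the well-posedness theory of \cite{LaurB} provides a semiflow in scaling variables. Moment, weighted $L^q$, and $W^{1,1}$ estimates give a compact invariant set, hence a steady state, and the regularisation is removed by weak compactness in $L^1$. The purpose of this note is to prove the same theorem directly on the stationary equation.

The assumptions are those of \cite{LaurA}. Let $K_0>0$, $a_0>0$,
\begin{subequations}\label{H}
\begin{equation}
\lambda\in (1,2]\ , \qquad \max\left\{ \frac12 , \lambda-1 \right\} \le \alpha \le \frac{\lambda}{2}\ , \label{H1}
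\end{equation}
so that $\alpha\le\lambda-\alpha\le 1$, and let
\begin{equation}
K(x,y) = K_0 \left( x^\alpha y^{\lambda-\alpha} + x^{\lambda-\alpha} y^\alpha \right), \quad a(x) = a_0 x^{\lambda-1}\ , \quad b(x,y) = \frac1y B\left( \frac{x}{y} \right) \mathbf{1}_{\{x<y\}}\ . \label{H2}
\end{equation}
The function $B\ge 0$ is measurable on $(0,1)$ and, for some $\nu\in(-2,0]$ with $-\nu-1<\alpha$,
\begin{equation}
\int_0^1 zB(z)\ \dd z = 1\ , \qquad \int_0^1 z^m B(z)^p\ \dd z<\infty \;\text{ for all }\; (m,p)\in\mathcal{A}_\nu\ , \label{H3}
\end{equation}
\end{subequations}
where $\mathcal{A}_\nu := \{ (m,p)\in(-1,\infty)\times[1,\infty)\ :\ m+p\nu>-1 \}$. In particular, the numbers
\begin{equation*}
\mathfrak{b}_m := \int_0^1 z^m B(z)\ \dd z \quad (m>-\nu-1)\ , \qquad \mathfrak{b}_{\ln} := \int_0^1 z|\ln z| B(z)\ \dd z
\end{equation*}
are finite, the latter because $-\nu-1<1$. The mass threshold is
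\begin{equation*}
\varrho_\star := \frac{a_0 \mathfrak{b}_{\ln}}{2K_0\ln 2}\ .
\end{equation*}

We write $X_m := L^1((0,\infty),x^m\dd x)$ and $M_m(h) := \int_0^\infty x^m h(x)\,\dd x$, and $X_{m,w}$ is $X_m$ with its weak topology. The spaces of test functions are $\Theta_0:=L^\infty(0,\infty)$, $\Theta_1 := \{\vartheta\in W^{1,\infty}(0,\infty) : \vartheta(0)=0\}$ and, for $m\in(0,1)$, the space $\Theta_m$ of bounded $m$-H\"older continuous functions on $[0,\infty)$ vanishing at $0$. Finally,
\begin{equation*}
\chi_\vartheta(x,y) := \vartheta(x+y)-\vartheta(x)-\vartheta(y)\ , \qquad N_\vartheta(y) := \vartheta(y) - \int_0^y \vartheta(x) b(x,y)\ \dd x\ .
\end{equation*}

\begin{theorem}\label{Thm}
Assume \eqref{H}, fix $m_0\in(-\nu-1,\alpha)\cap[0,1)$, and set $m_1:=\max\{m_0,2-\lambda\}$. Let $\varrho\in(0,\varrho_\star)$.
\begin{itemize}
\item[(a)] There is a non-negative function $\varphi$ with $M_1(\varphi)=\varrho$, which belongs to $X_m$ for all $m>-\nu-1$ and to $L^q((0,\infty),x^{m_1}\dd x)$ for all $q$ such that $(m_1,q)\in\mathcal{A}_\nu$, and which satisfies, for all $\vartheta\in\Theta_1$,
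\begin{equation}
\begin{split}
\int_0^\infty [\vartheta(x)-x\vartheta'(x)]\varphi(x)\ \dd x & = \frac12 \int_0^\infty\!\!\int_0^\infty K(x,y)\chi_\vartheta(x,y)\varphi(x)\varphi(y)\ \dd y\dd x \\
& \qquad - \int_0^\infty a(x) N_\vartheta(x)\varphi(x)\ \dd x\ .
\end{split}\label{Wa}
\end{equation}
\item[(b)] Set $s_\lambda(t):=(1+(\lambda-1)t)^{1/(\lambda-1)}$ and $F_S(t,x):=s_\lambda(t)^2\varphi(xs_\lambda(t))$. Then $F_S$ is a mass-conserving weak solution to \eqref{CF} with initial condition $\varphi$. More precisely, $F_S\in C([0,\infty),X_m)$ for all $m>-\nu-1$, $M_1(F_S(t))=\varrho$ for all $t\ge0$, and, for all $t>0$ and $\vartheta\in\Theta_{m_1}$,
\begin{equation}
\begin{split}
& \int_0^\infty (F_S(t,x)-\varphi(x))\vartheta(x)\ \dd x \\
& \qquad = \frac12 \int_0^t\!\int_0^\infty\!\!\int_0^\infty K(x,y)\chi_\vartheta(x,y) F_S(\tau,x)F_S(\tau,y)\ \dd y\dd x\dd\tau \\
& \qquad\qquad - \int_0^t\!\int_0^\infty a(x)N_\vartheta(x)F_S(\tau,x)\ \dd x\dd\tau\ .
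\end{split}\label{Wb}
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Theorem~\ref{Thm} contains \cite[Theorem~1.1]{LaurA}. There, part~(a) is stated for $m\ge m_0$ and for one exponent $q_1\in(1,2)$ with $(m_1,q_1)\in\mathcal{A}_\nu$. The regularity stated in part~(b) is $F_S\in C([0,T],X_{m_1,w})\cap C([0,T],X_{1,w})\cap L^\infty((0,T),X_{m_0})$ for all $T>0$. The proof below uses \eqref{H3} only for $p=1$.
\end{remark}

The proof has two steps, and in both the unknown is the mass distribution $\mu=x\varphi(x)\dd x$. In Section~\ref{sec2} we write \eqref{Wa} as $Q(\mu,\psi)=0$, where $\psi=\vartheta/x$. The form $Q$ obeys a maximum principle: $Q(\mu,\Psi)\le0$ whenever $\mu$ is concentrated on the maximum points of $\Psi$. Given finitely many test functions $\psi_i$ and a function $V$ which blows up at $0$ and $\infty$, Brouwer's theorem produces a measure $\mu$ concentrated on the maximum points of $\sum_i\xi_i\psi_i-V$, where $\xi_iQ(\mu,\psi_i)=|Q(\mu,\psi_i)|$. Hence
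\begin{equation*}
\sum_i |Q(\mu,\psi_i)| \le Q(\mu,V)\ .
\end{equation*}
For a suitable $V$, this one inequality gives both approximate solutions and their compactness. In Section~\ref{sec3} we rewrite the equation as a balance of non-negative mass fluxes. It shows that $\mu$ has a density, bounds this density pointwise, and relates $M_m$ to $M_{m+\lambda-1}$, so that all the integrability properties follow a posteriori. Apart from Brouwer's theorem, we only use standard measure theory, including Prokhorov's theorem.

Several ingredients are borrowed. The pair of weights $x\ln x$ and $x^{m_1}$ which makes up $V$, and the inequalities \eqref{E1} and \eqref{E2} which lead to $\varrho_\star$, come from \cite{LaurA, LaurB}, where the choice of weights is traced to \cite{EMRR05}. We reprove what we need. The flux balance is classical \cite{Fili61, vDEr88} and is recorded in \cite{LaurA}, though not used there for existence. It serves to study local properties of coagulation profiles in \cite{FoLa06}, and such profiles are first built as measures in \cite{NiVe13}. The form $Q$ comes from the generator of the size of a tagged particle, as in \cite{DFT02}, and the link between the maximum principle and invariant measures is familiar for linear Markov generators \cite{Eche82}. Lastly, the fixed point argument of Lemma~\ref{LemB} is modelled on the existence proof for Nash equilibria \cite{Glic52}, with the exponential smoothing of best responses used in \cite{McPa95}.

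%%%%%%%%%%%%%%%%
\section{Self-similar solutions: a measure-valued profile}\label{sec2}
%%%%%%%%%%%%%%%%

From now on, the assumptions of Theorem~\ref{Thm} are in force, and integrals without limits are over $(0,\infty)$. Let $\mathcal{M}$ be the set of non-negative Borel measures on $(0,\infty)$ with total mass $\varrho$. It carries the (metrisable) topology of narrow convergence, that is, convergence against bounded continuous functions. For $\mu\in\mathcal{M}$ and a function $\psi$ for which the integrals make sense, we set
\begin{equation*}
Q(\mu,\psi) := \int x\psi'(x)\ \mu(\dd x) + Q_c(\mu,\psi) + Q_f(\mu,\psi)\ ,
\end{equation*}
where
\begin{align*}
Q_c(\mu,\psi) & := \iint \frac{K(x,y)}{y} \left[ \psi(x+y)-\psi(x) \right] \mu(\dd x)\mu(\dd y)\ , \\
Q_f(\mu,\psi) & := \int a(x) \int_0^1 \left[ \psi(xz)-\psi(x) \right] zB(z)\ \dd z\ \mu(\dd x)\ .
\end{align*}
Note that $Q$ is linear in $\psi$. If $\vartheta(x)=x\psi(x)$, then $\vartheta-x\vartheta'=-x^2\psi'$ and
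\begin{equation}
\begin{split}
\chi_\vartheta(x,y) & = x\left[ \psi(x+y)-\psi(x) \right] + y\left[ \psi(x+y)-\psi(y) \right]\ , \\
N_\vartheta(x) & = -x \int_0^1 \left[ \psi(xz)-\psi(x) \right] zB(z)\ \dd z\ .
\end{split}\label{dict}
\end{equation}
Thus, by the symmetry of $K$, the identity $Q(\mu,\psi)=0$ for $\mu=x\varphi(x)\dd x$ is \eqref{Wa}.

Let $\mathcal{T}$ be the vector space of functions $\psi\in C^1(0,\infty)$ whose derivative has compact support in $(0,\infty)$. We also put
\begin{equation*}
\sigma := 1-m_1\in(0,\lambda-1]\ , \qquad W(x) := x^{-\sigma}+x^{\lambda-1}\ , \qquad \mathcal{M}_\ell := \left\{ \mu\in\mathcal{M}\ :\ \int W\,\dd\mu\le\ell \right\} .
\end{equation*}
This section is devoted to the following result.

\begin{proposition}\label{Prop}
There are $R>0$ and $\mu\in\mathcal{M}_R$ such that $Q(\mu,\psi)=0$ for all $\psi\in\mathcal{T}$.
\end{proposition}

\subsection{Compactness}

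\begin{lemma}\label{LemC}
For $\ell>0$ and $\psi\in\mathcal{T}$, the set $\mathcal{M}_\ell$ is compact, and $Q(\cdot,\psi)$ is well-defined and continuous on $\mathcal{M}_\ell$.
\end{lemma}

\begin{proof}
Since $W$ is non-negative, continuous, and tends to $\infty$ at $0$ and $\infty$, the set $\mathcal{M}_\ell$ is closed and tight, hence compact by Prokhorov's theorem.

The function $x\psi'$ is continuous and bounded, and so is the integrand of $Q_c$. Indeed, the latter vanishes for large $x$, and for bounded $x$ its modulus is at most $C(y^\alpha+y^{\lambda-\alpha})\min\{1,1/y\}\le 2C$. As $\mu\mapsto\mu\otimes\mu$ is narrowly continuous, the first two terms of $Q$ are continuous. By dominated convergence, the inner integral in $Q_f$ is a bounded continuous function of $x$ which tends to $0$ as $x\to\infty$. Its product with $a$ is therefore $o(W)$ at $0$ and $\infty$, hence uniformly integrable with respect to $\mu\in\mathcal{M}_\ell$. So $Q_f(\cdot,\psi)$ is continuous as well.
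\end{proof}

\subsection{Moment Estimate}

The condition $\varrho<\varrho_\star$ is used only in the next lemma.

\begin{lemma}\label{LemV}
There are $R>0$ and $V\in C^1(0,\infty)$, with $V(x)\to\infty$ as $x\to0$ and as $x\to\infty$, such that, for every $\mu\in\mathcal{M}$ with compact support in $(0,\infty)$, the integrals defining $Q(\mu,V)$ converge absolutely and
\begin{equation*}
Q(\mu,V) \le R - \int W\,\dd\mu\ .
\end{equation*}
\end{lemma}

\begin{proof}
We start with two elementary inequalities. The first is
\begin{equation}
H(x,y) := (x+y)\ln(x+y) - x\ln x - y\ln y \le 2\ln 2\ \sqrt{xy}\ . \label{E1}
\end{equation}
By symmetry and homogeneity, it amounts to $g(u):=H(u,1)/\sqrt{u}\le g(1)$ for $u\in(0,1]$. This holds because $-\ln u\ge 1-u$ and $\ln(1+u)\le u$, so that
\begin{equation*}
2u^{3/2}g'(u) = -u\ln u - (1-u)\ln(1+u) \ge 0\ .
\end{equation*}
The second is
\begin{equation}
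K(x,y) \le K_0\sqrt{xy}\left( x^{\lambda-1}+y^{\lambda-1} \right), \label{E2}
\end{equation}
which follows from $(x^p-y^p)(x^q-y^q)\ge0$ with $p=\alpha-1/2\ge0$ and $q=\lambda-\alpha-1/2\ge0$.

Let $\mu\in\mathcal{M}$ have compact support. Since $\mathfrak{b}_{\ln}$ and $\mathfrak{b}_{m_1}$ are finite, the integrals defining $Q(\mu,\ln)$ and $Q(\mu,x^{-\sigma})$ converge absolutely. Symmetrising and using \eqref{E1} and \eqref{E2}, we find
\begin{equation*}
Q_c(\mu,\ln) = \frac12\iint \frac{K(x,y)H(x,y)}{xy}\ \mu(\dd x)\mu(\dd y) \le 2K_0\varrho\ln2 \int x^{\lambda-1}\,\dd\mu\ ,
\end{equation*}
while $Q_f(\mu,\ln)=-a_0\mathfrak{b}_{\ln}\int x^{\lambda-1}\,\dd\mu$. Hence
\begin{equation*}
Q(\mu,\ln) \le \varrho - \delta\int x^{\lambda-1}\,\dd\mu\ , \qquad \delta := 2K_0(\varrho_\star-\varrho)\ln2>0\ .
\end{equation*}
Next, $Q_c(\mu,x^{-\sigma})\le0$ because $x^{-\sigma}$ is decreasing, and $x^{\lambda-1-\sigma}\le 1+x^{\lambda-1}$. With $D:=a_0\mathfrak{b}_{m_1}/\sigma$, this gives
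\begin{equation*}
Q\left( \mu,\frac{x^{-\sigma}}{\sigma} \right) \le -\int x^{-\sigma}\,\dd\mu + D\varrho + D\int x^{\lambda-1}\,\dd\mu\ .
\end{equation*}
The lemma follows with $V(x):=A\ln x+x^{-\sigma}/\sigma$ and $R:=(A+D)\varrho$, where $A:=(1+D)/\delta$.
\end{proof}

\subsection{Maximum Principle}

\begin{lemma}\label{LemB}
Given $\psi_1,\dots,\psi_n\in\mathcal{T}$, there is $\mu\in\mathcal{M}$ with compact support in $(0,\infty)$ such that
\begin{equation*}
\sum_{i=1}^n |Q(\mu,\psi_i)| \le Q(\mu,V)\ .
\end{equation*}
\end{lemma}

\begin{proof}
For $\xi\in[-1,1]^n$, set $\Psi_\xi:=\sum_i\xi_i\psi_i-V$. The $\psi_i$ are bounded and $V$ blows up at $0$ and $\infty$. So each $\Psi_\xi$ attains its maximum over $(0,\infty)$, and all maximum points lie in a compact interval $I\subset(0,\infty)$ of positive length which does not depend on $\xi$. For $k\ge1$, define
\begin{equation*}
\mu_{k,\xi}(\dd x) := \varrho\, \frac{e^{k\Psi_\xi(x)}\mathbf{1}_I(x)}{\int_I e^{k\Psi_\xi(y)}\,\dd y}\ \dd x\ .
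\end{equation*}
These measures depend continuously on $\xi$ and belong to $\mathcal{M}_\ell$ with $\ell:=\varrho\max_I W$. By Lemma~\ref{LemC},
\begin{equation*}
\xi\longmapsto \Big( \tanh\big( kQ(\mu_{k,\xi},\psi_i) \big) \Big)_{1\le i\le n}
\end{equation*}
maps $[-1,1]^n$ continuously into itself, so it has a fixed point $\xi^k$ by Brouwer's theorem. Along a subsequence, $\xi^k\to\xi$ and $\mu_k:=\mu_{k,\xi^k}\to\mu$, where $\mu\in\mathcal{M}_\ell$ is supported in $I$. Since $Q(\mu_k,\psi_i)\to Q(\mu,\psi_i)$, the number $\xi_i$ is the sign of $Q(\mu,\psi_i)$ whenever the latter is not zero. Therefore
\begin{equation}
Q(\mu,\Psi_\xi) = \sum_{i=1}^n |Q(\mu,\psi_i)| - Q(\mu,V)\ . \label{sign}
\end{equation}

We claim that $\mu$ is concentrated on the set where $\Psi_\xi$ equals its maximum $S$. For $\eta>0$, the set $U:=\{\Psi_\xi<S-4\eta\}$ is open and $U':=I\cap\{\Psi_\xi>S-\eta\}$ has positive Lebesgue measure. For large $k$ in the subsequence we have $\|\Psi_{\xi^k}-\Psi_\xi\|_\infty\le\eta$, whence $\mu_k(U)\le\varrho|I|e^{-k\eta}/|U'|$. Thus $\mu(U)\le\liminf\mu_k(U)=0$, and the claim follows.

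Consequently, for $\mu$-almost every $x$, all $y>0$, and all $z\in(0,1)$,
\begin{equation*}
\Psi_\xi'(x)=0\ , \qquad \Psi_\xi(x+y)\le\Psi_\xi(x)\ , \qquad \Psi_\xi(xz)\le\Psi_\xi(x)\ .
\end{equation*}
Hence $Q(\mu,\Psi_\xi)\le0$, and \eqref{sign} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop}]
Let $R$ be as in Lemma~\ref{LemV}. By Lemma~\ref{LemC}, the sets
\begin{equation*}
\mathcal{Z}_\psi := \{ \mu\in\mathcal{M}_R\ :\ |Q(\mu,\psi)|\le R \}\ , \qquad \psi\in\mathcal{T}\ ,
\end{equation*}
are compact. Any finite number of them have a common point, since the measure given by Lemma~\ref{LemB} satisfies $\sum_i|Q(\mu,\psi_i)|+\int W\,\dd\mu\le R$ by Lemma~\ref{LemV}. So there is a measure $\mu$ which belongs to all of them. The linear form $Q(\mu,\cdot)$ is then bounded by $R$ on the whole vector space $\mathcal{T}$, and thus vanishes.
\end{proof}

%%%%%%%%%%%%%%%%
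\section{Self-similar solutions}\label{sec3}
%%%%%%%%%%%%%%%%

Let $\mu$ be given by Proposition~\ref{Prop}. The mass fluxes across the size $r>0$ due to coagulation and fragmentation are
\begin{align*}
J_c(r) & := \iint \mathbf{1}_{\{x<r<x+y\}} \frac{K(x,y)}{y}\ \mu(\dd x)\mu(\dd y)\ , \\
J_f(r) & := \int a(x)\int_0^1 \mathbf{1}_{\{xz<r<x\}}\, zB(z)\ \dd z\ \mu(\dd x)\ .
\end{align*}
Writing the increments of a locally Lipschitz function $\psi$ as integrals of $\psi'$, we obtain
\begin{equation}
Q_c(\mu,\psi) = \int \psi'(r)J_c(r)\ \dd r\ , \qquad -Q_f(\mu,\psi) = \int \psi'(r)J_f(r)\ \dd r\ . \label{fub}
\end{equation}
These identities hold in $[0,\infty]$ when $\psi'\ge0$, by Tonelli's theorem. They hold with absolutely convergent integrals when $\psi'(J_c+J_f)$ is integrable, by Fubini's theorem.

\begin{lemma}\label{LemF}
There is a non-negative function $\varphi\in X_1\cap X_\lambda$ such that $\mu=x\varphi(x)\dd x$, $M_1(\varphi)=\varrho$, and
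\begin{equation}
r^2\varphi(r) + J_c(r) = J_f(r) \qquad\text{for a.e. } r>0\ . \label{flux}
\end{equation}
\end{lemma}

\begin{proof}
Every non-negative $h\in C_c(0,\infty)$ is the derivative of some $\psi\in\mathcal{T}$. By Proposition~\ref{Prop} and \eqref{fub},
\begin{equation*}
\int h(r)r\ \mu(\dd r) + \int h(r)J_c(r)\ \dd r = \int h(r)J_f(r)\ \dd r\ ,
\end{equation*}
all terms being finite by Lemma~\ref{LemC}. Hence $r\mu(\dd r)+J_c\,\dd r$ and $J_f\,\dd r$ are the same locally finite measure. It follows that $\mu$ has a density, which we write as $x\varphi(x)$, and that \eqref{flux} holds. Finally, $M_1(\varphi)=\varrho$ and $M_\lambda(\varphi)\le R$ since $\mu\in\mathcal{M}_R$.
\end{proof}

\begin{lemma}\label{LemI}
The function $\varphi$ belongs to $X_m$ for all $m>-\nu-1$, and to $L^q((0,\infty),x^{m_1}\dd x)$ whenever $(m_1,q)\in\mathcal{A}_\nu$.
\end{lemma}

\begin{proof}
We write $M_m=M_m(\varphi)$, which is finite for $m\in[1,\lambda]$. For $m>-\nu-1$, multiplying \eqref{flux} by $r^{m-2}$ and using \eqref{fub} gives the following identity in $[0,\infty]$:
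\begin{equation}
M_m + \int r^{m-2}J_c(r)\ \dd r = \int r^{m-2}J_f(r)\ \dd r = a_0\gamma_m M_{m+\lambda-1}\ . \label{mom}
\end{equation}
Here $\gamma_m:=\int_0^1 zB(z)\int_z^1u^{m-2}\,\dd u\,\dd z$ is positive. It is also finite, being equal to $(1-\mathfrak{b}_m)/(m-1)$ if $m\ne1$ and to $\mathfrak{b}_{\ln}$ if $m=1$.

\smallskip
\noindent\textit{Small sizes.} By \eqref{mom}, $M_m$ is finite as soon as $M_{m+\lambda-1}$ is. Descending from $[1,\lambda]$ in steps of $\lambda-1$, we get $M_m<\infty$ for all $m\in(-\nu-1,1]$.

\smallskip
\noindent\textit{Large sizes.} Let $m>1$. For $0<x\le y$, we have $K(x,y)\le2K_0x^{\lambda-1}y$ by \eqref{H1}, and $(x+y)^m-y^m\le m2^{m-1}xy^{m-1}$. So, by \eqref{fub} and symmetry,
\begin{align*}
(m-1)\int r^{m-2}J_c(r)\ \dd r & = \iint_{\{x\le y\}} K(x,y)\left[ (x+y)^m-x^m-y^m \right]\varphi(x)\varphi(y)\ \dd x\dd y \\
& \le m2^mK_0M_\lambda M_m\ .
\end{align*}
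By \eqref{mom}, $M_{m+\lambda-1}$ is then finite as soon as $M_m$ is. Ascending from $(1,\lambda]$, we get $M_m<\infty$ for all $m>1$.

\smallskip
\noindent\textit{Weighted $L^q$-estimate.} Let $(m_1,q)\in\mathcal{A}_\nu$ and set $m:=(m_1+1)/q-1$, so that $m\in(-\nu-1,1)$. Since $\mathbf{1}_{\{xz<r\}}\le(r/(xz))^{1-m}$, we infer from \eqref{flux} that
\begin{equation*}
\varphi(r) \le r^{-2}J_f(r) \le Cr^{-1-m} \quad\text{for a.e. } r>0\ , \qquad C:=a_0\mathfrak{b}_mM_{m+\lambda-1}\ .
\end{equation*}
As $m_1-(q-1)(1+m)=m$, we conclude that $\int r^{m_1}\varphi(r)^q\,\dd r\le C^{q-1}M_m<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm}]
(a) It remains to prove \eqref{Wa}. For $\vartheta\in\Theta_1$, the function $\psi(r):=\vartheta(r)/r$ is locally Lipschitz with $|\psi'(r)|\le2\|\vartheta'\|_\infty/r$. By \eqref{mom} with $m=1$, each of the three terms of \eqref{flux} is integrable against $\dd r/r$. We may thus multiply \eqref{flux} by $\psi'$ and integrate. By \eqref{fub} the result is $Q(\mu,\psi)=0$, which is \eqref{Wa} in view of \eqref{dict}.

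\smallskip
(b) Dilations act continuously on $X_m$, so $F_S\in C([0,\infty),X_m)$ for $m>-\nu-1$, and a change of variables gives $M_1(F_S(t))=\varrho$.

Let $f$ be a non-negative function lying in $X_m$ for all $m>-\nu-1$. Since $(x+y)^{m_1}\le x^{m_1}+y^{m_1}$ and both $\alpha$ and $m_1$ exceed $-\nu-1$, each of the four terms of $\mathcal{C}f+\mathcal{F}f$ belongs to $X_{m_1}$. By Fubini's theorem,
\begin{equation}
\int \vartheta\,(\mathcal{C}f+\mathcal{F}f)\ \dd x = \frac12\iint K(x,y)\chi_\vartheta(x,y)f(x)f(y)\ \dd y\dd x - \int aN_\vartheta f\ \dd x \label{dual}
\end{equation}
for every measurable $\vartheta$ with $|\vartheta(x)|\le Cx^{m_1}$, and in particular for $\vartheta\in\Theta_{m_1}$.

Set $G:=\mathcal{C}\varphi+\mathcal{F}\varphi\in X_{m_1}$. Comparing \eqref{Wa} and \eqref{dual} for $\vartheta\in C_c^\infty(0,\infty)$ shows that $(x\varphi)'+\varphi=G$, that is, $(x^2\varphi)'=xG$, in the sense of distributions. After a modification on a null set, $x^2\varphi$ is therefore locally absolutely continuous. Since $s_\lambda'=s_\lambda^{2-\lambda}$, we obtain
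\begin{equation}
F_S(t,x)-\varphi(x) = \frac{1}{x^2}\int_x^{xs_\lambda(t)} yG(y)\ \dd y = \int_0^t s_\lambda(\tau)^{3-\lambda}G(xs_\lambda(\tau))\ \dd\tau\ . \label{strong}
\end{equation}
By the homogeneity of the coefficients, the last integrand equals $(\mathcal{C}F_S(\tau)+\mathcal{F}F_S(\tau))(x)$, and its norm in $X_{m_1}$ is bounded for $\tau\in[0,t]$. We multiply \eqref{strong} by $\vartheta\in\Theta_{m_1}$, integrate in $x$, and apply Fubini's theorem and \eqref{dual} with $f=F_S(\tau)$. This gives \eqref{Wb}.
\end{proof}

\end{document}
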